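# Residually triangular crystalline representations with weights in $[0,p]$ are ordinary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\rho$ be a crystalline representation of $G_{\mathbb Q_p}$ with distinct Hodge–Tate weights in $[0,p]$ and upper triangular reduction $\bar\rho$. Hui Gao proved, for odd $p$ and under a condition on the characters of $\bar\rho$, that $\bar\rho$ has an upper triangular crystalline lift with the same weights. We show that $\rho$ itself is such a lift, and that the condition on the characters is unnecessary. The proof is a short computation with the matrices of $\varphi$ and of one element of $\Gamma$ on the Wach module of $\rho$.

## 1. Introduction

Let $E/\mathbb Q_p$ be a finite extension, with ring of integers $\mathcal O$, uniformizer $\varpi$ and residue field $k$. All representations are continuous representations of $G_{\mathbb Q_p}$. The cyclotomic character $\varepsilon$ has Hodge–Tate weight $1$, and $V(n)=V\otimes\varepsilon^n$. *Upper triangular* means a successive extension of characters.

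**Theorem (Gao [Ga2, Theorem 1.1.1]).** *Let $p>2$. Let $\rho$ be a stable $\mathcal O$-lattice in a crystalline representation with Hodge–Tate weights $0=r_1<\dots<r_d\le p$. Suppose that $\bar\rho$ is a successive extension of characters $\bar\chi_1,\dots,\bar\chi_d$, with $\bar\chi_i\bar\chi_j^{-1}\ne\bar\varepsilon$ for $i\neq j$. Then there is an upper triangular crystalline $\rho'$ with $\bar\rho'\cong\bar\rho$ and with the same Hodge–Tate weights as $\rho$.*

### What is new

Call an $E$-linear representation $V$ *residually triangular* if, for a stable lattice $T$, all Jordan–Hölder factors of $T\otimes_{\mathcal O}\bar k$ have dimension one. This property does not depend on $T$. It passes to subquotients, duals and twists.

Call $V$ *ordinary* if it has a filtration by subrepresentations $0=V_0\subsetneq\dots\subsetneq V_m=V$ with
$$V_j/V_{j-1}\cong U_j(n_j),\qquad U_j\text{ unramified},\qquad n_1\ge\dots\ge n_m .$$
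This property passes to duals and Tate twists.

**Theorem 1.** *Let $p$ be any prime. Let $V$ be a crystalline representation whose Hodge–Tate weights lie in an interval $[a,a+p]$. If $V$ is residually triangular, then $V$ is ordinary.*

**Corollary 2.** *Suppose in addition that the weights are distinct. Then every stable lattice $T\subset V$ is upper triangular. In particular, Gao's theorem holds with $\rho'=\rho$, and without the condition $\bar\chi_i\bar\chi_j^{-1}\neq\bar\varepsilon$.*

*Proof.* Since the weights are distinct, every $U_j$ has dimension one. So the submodules $T\cap V_j$ form a stable filtration of $T$ whose graded pieces are free of rank one. ∎

### Earlier work

Gao's proof starts from the Gee–Liu–Savitt structure theorem for Breuil–Kisin modules with weights in $[0,p]$ [GLS], and from the normal forms for their reductions found in [Ga1]. It then determines the shape of the Galois action on the reduced $(\varphi,\hat G)$-module and reorders the characters using [BH]. Finally, it constructs $\rho'$ by a lifting lemma of Gee and Geraghty [GG].

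Bartlett [Ba1] gave a more conceptual proof of a more general result. He allows any unramified base field, and assumes that $\bar\rho$ is "cyclotomic-free". His proof uses the Gee–Liu–Savitt theorem, a full faithfulness theorem for restriction to the Kummer tower, and a computation of extension groups of Breuil–Kisin modules. In [Ba2] he proves potential diagonalisability for weights in $[0,p]$ under a stronger cyclotomic-freeness hypothesis. The Gee–Liu–Savitt theorem has since been reproved by integral Sen theory [GL] and by prismatic methods [BGK].

In dimension two, Theorem 1 follows from the computation of reductions by Berger, Li and Zhu [BLZ]. The phenomenon is also familiar in the Fontaine–Laffaille range. I know no reference for Theorem 1 in arbitrary dimension and in the full range $[0,p]$.

The proof below removes both main parts of the arguments of Gao and Bartlett: it uses no structure theorem for small weights, and it constructs no lift. Its only inputs are weak admissibility and the basic theory of Wach modules, which takes the place of the basic theory of Breuil–Kisin modules. Both inputs hold for all crystalline representations of $G_{\mathbb Q_p}$, whatever their weights or reductions. Unlike [Ba1], we treat only the base field $\mathbb Q_p$.

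Two ideas are borrowed. Working with $\mu_{p-1}$-invariants goes back to Fontaine and Wach [Fo1, Wa2]. The matrix $H$ below plays the role of the Sen operator, which underlies the theorem of Gee and Kisin comparing weights modulo $p$ (see [GL, BGK]). We need only its eigenvalue $0$, and we prove what we need directly.

## 2. Standard facts

### Filtered $\varphi$-modules

We use the covariant functor $D_{\rm cris}$, so the jumps of the filtration on $D_{\rm cris}(V)$ are the negatives of the Hodge–Tate weights. Subquotients, duals and Tate twists of crystalline representations are crystalline.

Let $V$ be crystalline and let $D'\subset D_{\rm cris}(V)$ be a $\varphi$-stable $E$-subspace. Write $t_H(D')$ for the sum of the jumps of the induced filtration, with multiplicity. Write $t_N(D')=v_p(\det\varphi|_{D'})$, where $v_p(p)=1$. We use the following facts from [Fo2, §5] and [CF].

* **(F1)** We have $t_H(D')\le t_N(D')$. If equality holds, then $D'=D_{\rm cris}(V')$ for a subrepresentation $V'\subset V$.
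* **(F2)** A crystalline representation all of whose weights are $0$ is unramified.

### Wach modules

Let $\Gamma=\mathrm{Gal}(\mathbb Q_p(\mu_{p^\infty})/\mathbb Q_p)$ and $A=\mathcal O[[X]]$. The operator $\varphi$ and the group $\Gamma$ act $\mathcal O$-linearly on $A$ by
$$\varphi(X)=(1+X)^p-1,\qquad \sigma(X)=(1+X)^{\varepsilon(\sigma)}-1\quad(\sigma\in\Gamma).$$
A bar denotes reduction modulo $\varpi$. Put $q=\varphi(X)/X$, so that $q(0)=p$ and $\bar q=X^{p-1}$.

Let $T$ be a stable lattice in a $d$-dimensional crystalline representation $V$ with weights in $[-h,0]$, for any $h\geq 0$. Its *Wach module* $N$ is a free $A$-module of rank $d$, with commuting semilinear actions of $\varphi$ and $\Gamma$. It has the following properties.

* **(W1)** $\bar N[1/X]$ is the étale $(\varphi,\Gamma)$-module attached to $T/\varpi T$ by Fontaine's equivalence [Fo1].
* **(W2)** $\Gamma$ acts trivially on $N/XN$.
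* **(W3)** The $A$-span of $\varphi(N)$ contains $q^hN$.
* **(W4)** There is a $\varphi$-equivariant isomorphism $(N/XN)[1/p]\cong D_{\rm cris}(V)$. Under it, $\mathrm{Fil}^iD_{\rm cris}(V)$ is the image of $\{x\in N[1/p]:\varphi(x)\in q^iN[1/p]\}$.

This is due to Berger [Be, §II.1 and §III.4], building on Wach [Wa1] and Colmez [Co]. The version with coefficients is recalled in the subsection "Wach modules and $(\varphi,\Gamma)$-modules" of [BLZ].

## 3. Frobenius has an extreme slope

**Proposition 3.** *Let $V$ be crystalline and residually triangular, with weights in $[-p,0]$. Suppose that $0$ is a weight. Then $\varphi$ has an eigenvalue of valuation $0$ or $p$ on $D_{\rm cris}(V)$.*

*Proof.* Eigenvalues are taken in $\overline{\mathbb Q}_p$, so we may enlarge $E$. We may thus choose a stable lattice $T$ such that $T/\varpi T$ has a stable full flag. Let $N$ be its Wach module.

Let $\Delta\subset\Gamma$ be the subgroup corresponding to $\mu_{p-1}\subset\mathbb Z_p^\times$, and let $\gamma\in\Gamma$ satisfy $\varepsilon(\gamma)=1+p$. Then $\gamma(X)=X+(1+X)\varphi(X)$. Hence
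$$\varphi(f)\equiv f(0)\quad\text{and}\quad\gamma(f)\equiv f\pmod{\varphi(X)}\qquad\text{for all }f\in A. \tag{1}$$

**Step 1: choice of a basis.** By (W1), $\bar N[1/X]$ has a full flag stable under $\varphi$ and $\Gamma$. Intersecting it with $\bar N$ gives a stable flag of direct summands $\bar N_1\subset\dots\subset\bar N_d=\bar N$, with $\bar N_i$ of rank $i$. Choose a basis $e_1,\dots,e_d$ of $N$ with $\bar e_i\in\bar N_i$, and replace each $e_i$ by
$$\frac1{p-1}\sum_{\delta\in\Delta}\delta(e_i).$$
By (W2) this does not change $e_i$ modulo $X$, so we still have a basis. It is now fixed by $\Delta$, and we still have $\bar e_i\in\bar N_i$.

Let $P,M\in\mathrm{Mat}_d(A)$ be the matrices of $\varphi$ and $\gamma$ in this basis. Then $\bar P$ and $\bar M$ are upper triangular. The relation $\varphi\gamma=\gamma\varphi$ reads
$$P\,\varphi(M)=M\,\gamma(P). \tag{2}$$
By (W3), there is a matrix $Q\in\mathrm{Mat}_d(A)$ with $PQ=q^pI$. It follows that $\bar Q$ is also upper triangular, and that
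$$\bar P_{ii}\,\bar Q_{ii}=X^{p(p-1)}\qquad\text{for all }i. \tag{3}$$

Since $\Delta$ commutes with $\varphi$ and $\gamma$, it fixes the entries of $P$ and $M$. An element $\delta\in\Delta$ multiplies the lowest term $cX^n$ of a power series by $\varepsilon(\delta)^n$. So *the $X$-adic order of a nonzero $\Delta$-invariant series, over $\mathcal O$ or over $k$, is divisible by $p-1$.* As $M\equiv I\pmod X$ by (W2), we can therefore write
$$M=I+X^{p-1}H,\qquad H\in\mathrm{Mat}_d(A).$$
The matrix $\bar H$ is upper triangular because $\bar M$ is.

**Step 2: $H$ is not invertible.** Reduce (2) modulo $q$. By (1) we get $P\equiv MP$, that is,
$$X^{p-1}HP\equiv0\pmod q.$$
The prime element $X$ of $A$ does not divide $q$, so $q$ divides $HP$. If $H$ were invertible, then $q$ would divide $P$. By (W4) we would have $\mathrm{Fil}^1D_{\rm cris}(V)=D_{\rm cris}(V)$, which is false because $0$ is a weight.

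Thus $H$ is singular modulo the maximal ideal $(\varpi,X)$ of the local ring $A$. It is upper triangular modulo this ideal, so one of its diagonal entries vanishes there. In other words, there is an index $i$ with
$$\bar M_{ii}\equiv1\pmod{X^p}.$$

**Step 3: $\bar P_{ii}$ or $\bar Q_{ii}$ is a unit.** For this $i$, put $f=\bar P_{ii}$ and $g=\bar M_{ii}$. By (3), we have $f=X^nu$ with $u\in k[[X]]^\times$ and $0\le n\le p(p-1)$. By Step 1, $p-1$ divides $n$.

The $(i,i)$ entry of (2), taken modulo $\varpi$, gives
$$\gamma(f)/f=\varphi(g)/g\equiv1\pmod{X^p}.$$
On the other hand, in $k[[X]]$ we have $\gamma(X)=X(1+X^{p-1}+X^p)$, and $\gamma(u)\equiv u\pmod{X^p}$ by (1). Therefore
$$\gamma(f)/f\equiv(1+X^{p-1})^n\equiv1+nX^{p-1}\pmod{X^p}.$$
So $p$ also divides $n$. Hence $n=0$ or $n=p(p-1)$. By (3), either $\bar P_{ii}$ or $\bar Q_{ii}$ is a unit.

**Conclusion.** One of the matrices $P(0),Q(0)\in\mathrm{Mat}_d(\mathcal O)$ now reduces to a triangular matrix over $k$ with a nonzero diagonal entry. That matrix has an eigenvalue of valuation $0$. By (W4), $P(0)$ is the matrix of $\varphi$ on $D_{\rm cris}(V)$. Since $Q(0)=p^pP(0)^{-1}$, the proposition follows. ∎

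## 4. Proof of Theorem 1

We argue by induction on $\dim V$, the case $V=0$ being trivial. After a Tate twist, we may assume that the largest weight of $V$ is $0$. All weights then lie in $[-p,0]$. Put $D=D_{\rm cris}(V)$. By Proposition 3 there are two cases.

*Case 1: $\varphi$ has an eigenvalue of valuation $0$ on $D$.* Let $D'\neq0$ be the largest $\varphi$-stable subspace of $D$ on which all eigenvalues have valuation $0$. All jumps of the filtration on $D'$ are nonnegative, so (F1) gives
$$0\le t_H(D')\le t_N(D')=0.$$
By (F1) again, $D'=D_{\rm cris}(V')$ for a nonzero subrepresentation $V'\subset V$. All weights of $V'$ are $0$, so $V'$ is unramified by (F2). The quotient $V/V'$ is ordinary by induction, and its weights are at most $0$. Hence $V$ is ordinary.

*Case 2: $\varphi$ has an eigenvalue $\alpha$ of valuation $p$ on $D$.* The representation $W=V^\vee(-p)$ has the same dimension as $V$. It is crystalline and residually triangular, with weights in $[-p,0]$. On $D_{\rm cris}(W)$, Frobenius has the eigenvalue $p^p/\alpha$, of valuation $0$. The argument of Case 1 shows that $W$ is ordinary. Hence so is $V$. ∎

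This proves Theorem 1, and with it Corollary 2 and Gao's theorem.

**Remark.** The length $p$ in Theorem 1 is optimal. Breuil's two-dimensional crystalline representation $V_{p+2,0}$ has weights $0$ and $p+1$. It is irreducible, hence not ordinary. Its semisimplified reduction is nevertheless a sum of two characters over $\overline{\mathbb F}_p$; see [Br], or the subsection "Reduction modulo $p$" of [BLZ].

## References

[Ba1] R. Bartlett, *Potentially diagonalisable lifts with controlled Hodge–Tate weights*, arXiv:1812.02042.

[Ba2] R. Bartlett, *On the irreducible components of some crystalline deformation rings*, Forum Math. Sigma 8 (2020), e22.

[Be] L. Berger, *Limites de représentations cristallines*, Compos. Math. 140 (2004), 1473–1498.

[BLZ] L. Berger, H. Li and H. J. Zhu, *Construction of some families of 2-dimensional crystalline representations*, Math. Ann. 329 (2004), 365–377; arXiv:math/0310275.

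[BGK] B. Bhatt, T. Gee and M. Kisin, *Reduction modulo $p$ of crystalline Galois representations via $\mu_p$-equivariance*, arXiv:2607.08660.

[Br] C. Breuil, *Sur quelques représentations modulaires et $p$-adiques de $\mathrm{GL}_2(\mathbb Q_p)$, II*, J. Inst. Math. Jussieu 2 (2003), 23–58.

[BH] C. Breuil and F. Herzig, *Ordinary representations of $G(\mathbb Q_p)$ and fundamental algebraic representations*, Duke Math. J. 164 (2015), 1271–1352.

[Co] P. Colmez, *Représentations cristallines et représentations de hauteur finie*, J. reine angew. Math. 514 (1999), 119–143.

[CF] P. Colmez and J.-M. Fontaine, *Construction des représentations $p$-adiques semi-stables*, Invent. Math. 140 (2000), 1–43.

[Fo1] J.-M. Fontaine, *Représentations $p$-adiques des corps locaux, I*, in The Grothendieck Festschrift, Vol. II, Birkhäuser, 1990, 249–309.

[Fo2] J.-M. Fontaine, *Représentations $p$-adiques semi-stables*, Astérisque 223 (1994), 113–184.

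[Ga1] H. Gao, *Crystalline liftings and weight part of Serre's conjecture*, arXiv:1504.01233.

[Ga2] H. Gao, *A note on crystalline liftings in the $\mathbb Q_p$ case*, arXiv:1505.00125.

[GL] H. Gao and T. Liu, *Integral filtered Sen theory and applications*, arXiv:2411.11084.

[GG] T. Gee and D. Geraghty, *Companion forms for unitary and symplectic groups*, Duke Math. J. 161 (2012), 247–303.

[GLS] T. Gee, T. Liu and D. Savitt, *The Buzzard–Diamond–Jarvis conjecture for unitary groups*, J. Amer. Math. Soc. 27 (2014), 389–435.

[Wa1] N. Wach, *Représentations $p$-adiques potentiellement cristallines*, Bull. Soc. Math. France 124 (1996), 375–400.

[Wa2] N. Wach, *Représentations cristallines de torsion*, Compositio Math. 108 (1997), 185–240.
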